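# Separators in minor-free graphs by breadth-first search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le proved that every $n$-vertex $K_h$-minor-free graph has a balanced separator of size $O(h\sqrt{\log h}\sqrt n)$ that can be found in randomized polynomial time. We give a proof of about one page that uses only breadth-first search, a geometric series and averaging. It relies on no external result, and the algorithm is deterministic. In a second short argument we obtain the existence of a separator of size $4h\sqrt n$. This reproves the recently settled Alon–Seymour–Thomas conjecture without optimal transport.

## 1. Introduction

A *balanced separator* of an $n$-vertex graph $G$ is a vertex set $S$ such that every component of $G-S$ has at most $2n/3$ vertices. A graph is *$K_h$-minor-free* if it does not have $h$ disjoint, nonempty, connected vertex sets with an edge between every two of them. Throughout, $h\ge2$ and $n\ge1$.

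### Previous results

Alon, Seymour and Thomas [1] proved that $K_h$-minor-free graphs have balanced separators of size $O(h^{3/2}\sqrt n)$. They conjectured the bound $O(h\sqrt n)$, which would be optimal. Plotkin, Rao and Smith [2] obtained $O(h\sqrt{n\log n})$.

Le [3, Theorem 2] obtained $O(h\sqrt{\log h}\sqrt n)$ in randomized polynomial time. His proof rests on a deep result, the optimal padded decomposition of minor-free graphs due to Conroy and Filtser [4].

The conjecture was then proved independently by Lin [5], with the bound $14h\sqrt n$, and by Conroy, Le and Spalding-Jamieson [6], with the bound $16h\sqrt n$ and balance $3/4$. Both proofs avoid padded decompositions. Instead they construct a short walk through given large sets in an expander, using optimal transport and Kantorovich–Rubinstein duality. Both theorems are stated as existence results, and [6] notes that its procedure, as presented, does not run in polynomial time.

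### What is new

Our main contribution is a short, self-contained proof of Le's theorem, including its algorithmic part.

**Theorem 1.** *Let $G$ be a $K_h$-minor-free graph with $n$ vertices and $m$ edges, and let $s\ge\sqrt{n(1+\ln h)}$. Then $G$ has a balanced separator of size at most $2hs$. For integer $s$, one can be found deterministically in time $O(hn(n+m))$.*

Taking $s=\lceil\sqrt{n(1+\ln h)}\rceil$ gives Le's theorem, with an explicit constant and without randomness.

The proof gives each branch set $C$ of a clique minor a boundary allowance of $\varepsilon(|C|+n/h)$, where $\varepsilon=hs/n$, and runs breadth-first search from $C$. If no layer fits within the allowance, the ball around $C$ grows exponentially as if it had started with $n/h$ vertices. It therefore covers half of the remaining graph in about $(\ln h)/\varepsilon$ steps, rather than $(\ln n)/\varepsilon$. Averaging then gives one vertex that is close to all the branch sets.

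Section 2 contains the whole proof. It needs no low-diameter decomposition, hitting-walk theorem, duality or general sparse cuts. It also never passes to a largest component.

Section 3 is not needed for Theorem 1. It shows that the stronger existence theorem of [5, 6] also has a shorter proof, with a smaller constant.

**Theorem 2.** *Every $n$-vertex $K_h$-minor-free graph has a balanced separator of size at most $4h\sqrt n$.*

We make no running-time claim for Theorem 2.

### What is borrowed

Maintaining a clique minor whose branch sets are added, grown and discarded is the method of [1]. Cutting off a set and charging its boundary to its size is from [2]. Le [3] combined the two. The resulting three kinds of move also appear in [5, 6], where balls around branch sets are grown to size about $n/h$ before the hitting-walk theorem is applied. Exponential ball growing is standard; see, for example, [2, 7]. Further credit for Section 3 is given there.

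## 2. Proof of Theorem 1

Put $\varepsilon=hs/n$. If $\varepsilon\ge1/2$, then $V(G)$ itself is a balanced separator of size at most $2hs$. So assume $\varepsilon<1/2$. Then $1\le s<n/4$.

### 2.1 The invariant

We maintain a partition
$$V(G)=H\cup R\cup C_1\cup\dots\cup C_k,$$
starting with $H=V(G)$, $R=\varnothing$ and $k=0$. Call a vertex outside $H$ *exposed* if it has a neighbor in $H$. We require:

**(a)** The sets $C_i$ are nonempty and connected, and there is an edge between every two of them.

**(b)** $R$ has at most $\varepsilon|R|$ exposed vertices, and each $C_i$ has at most $s+\varepsilon|C_i|$.

By (a), $k<h$. By (b), the set $S$ of exposed vertices therefore satisfies $|S|\le hs+\varepsilon n=2hs$.

Write $N=|H|$. We will show that whenever $N>2n/3$, we can remove between $1$ and $N/2$ vertices from $H$ while keeping (a) and (b). Repeating this, we reach $n/3<|H|\le2n/3$. Every component of $G-S$ lies inside $H$ or outside $H$, so $S$ is then a balanced separator.

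### 2.2 Three moves

Suppose $N>2n/3$. First merge into $R$ every $C_i$ that has no neighbor in $H$, and renumber the others. This keeps (a) and (b).

For $v\in H$, let $d_i(v)\in\{1,2,\dots,\infty\}$ be the distance from $v$ to $C_i$ in $G[H\cup C_i]$. For a given $i$, define the *ball*, *layer* and *tail*
$$B_j=\{v\in H:d_i(v)\le j\},\quad L_j=\{v\in H:d_i(v)=j\},\quad T_j=\{v\in H:d_i(v)\ge j\}.$$
Thus $B_0=\varnothing$, and $B_1\ne\varnothing$ is the set of neighbors of $C_i$ in $H$.

For $U\subseteq H$, let $\partial U$ be the set of vertices of $U$ with a neighbor in $H\setminus U$. When $U$ leaves $H$, the only newly exposed vertices are those of $\partial U$. Note that $\partial B_j\subseteq L_j$ and $\partial T_j\subseteq L_j$.

Each of the following moves removes between $1$ and $N/2$ vertices from $H$ and keeps (a) and (b).

- **Cut.** If $U\subseteq H$ has $0<|U|\le N/2$ and $|\partial U|\le\varepsilon|U|$, move $U$ into $R$.

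- **Grow.** If, for some $i$ and some $j\ge1$, we have $|B_j|\le N/2$ and $|L_j|\le s+\varepsilon|B_j|$, move $B_j$ into $C_i$. The new set $C_i\cup B_j$ is connected. Since $B_j\supseteq B_1$, all its exposed vertices lie in $L_j$.

- **Add.** If a nonempty connected set $U\subseteq H$ has $|U|\le s$ and contains a neighbor of every $C_i$, make it $C_{k+1}$. Here $|U|<n/4<N/2$.

### 2.3 Some move is available

Suppose that Grow is unavailable. Suppose also that no tail has $0<|T_j|\le N/2$ and $|L_j|\le\varepsilon|T_j|$, since we could Cut such a tail. We show that Add is available. Fix $i$.

*Balls grow.* Let $r\ge1$ be an integer and put $b_j=|B_j|+n/h$. If $|B_r|\le N/2$, then for $1\le j\le r$,
$$b_j-b_{j-1}=|L_j|>s+\varepsilon|B_j|=\varepsilon b_j.$$
Hence $b_r>(1-\varepsilon)^{-r}b_0\ge e^{\varepsilon r}n/h$. So for every integer $r\ge1$,
$$|B_r|>\min\Big\{\frac N2,\ (e^{\varepsilon r}-1)\frac nh\Big\}.\tag{1}$$
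Take $r=\lceil(\ln h)/\varepsilon\rceil$. Then $(e^{\varepsilon r}-1)n/h\ge n/2$, so $|B_r|>N/2$.

*Tails shrink.* For every $j>r$ we now have $|T_j|<N/2$, and hence
$$|T_{j+1}|=|T_j|-|L_j|\le(1-\varepsilon)|T_j|.$$
In particular, $d_i$ is finite on $H$. Summing the geometric series, and using $\varepsilon<1/2$ and $s^2\ge n(1+\ln h)$, we get
$$\frac1N\sum_{v\in H}d_i(v)=\frac1N\sum_{j\ge1}|T_j|\le r+\frac1{2\varepsilon}\le\frac{1+\ln h}{\varepsilon}\le\frac sh.$$

*Averaging.* This holds for each of the $k<h$ indices $i$, so some $v\in H$ has $\sum_i d_i(v)\le s$. For each $i$, take a path in $G[H]$ with $d_i(v)$ vertices from $v$ to a neighbor of $C_i$. Let $U$ be the union of their vertex sets, or $\{v\}$ if $k=0$. Then $U$ is connected and $|U|\le s$, so Add is available.

*Running time.* There are at most $n$ moves. Each is found by at most $h$ breadth-first searches, followed by a scan of the layer sizes and of the sums $\sum_i d_i(v)$. Only indices $j\le N+1$ need to be scanned, since the sets do not change after that. The total time is $O(hn(n+m))$. ∎

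## 3. Removing the logarithm

For Theorem 2 we keep the invariant and the moves, and replace the union of shortest paths by a smaller connected set.

The following lemma is a form of the hitting theorem of [5, 6]. The random index set and the second-moment estimate appear in those papers, and the final integral appears in [6]. Step 1 is standard concentration on expanders [8, 5], and (3) is the Margulis–Russo formula [9, 10].

The new step is to apply these tools directly to the length of an *optimal* walk. No walk has to be constructed, so transport plans, duality and the analysis of the resulting random walk or flow are not needed.

**Lemma 3.** *Let $F$ be a graph on $N\ge1$ vertices, and let $0<\varepsilon<1$. Suppose that every set $U$ of at most $N/2$ vertices contains at least $\varepsilon|U|$ vertices with a neighbor outside $U$. Then for any nonempty sets $A_1,\dots,A_k\subseteq V(F)$, some walk meets every $A_i$ and has length at most*
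$$\frac{\pi}{\varepsilon}\sqrt{2\sum_{i=1}^k\frac N{|A_i|}}.$$

*Proof.* The graph $F$ is connected, since otherwise its smallest component would violate the hypothesis. For $I\subseteq[k]=\{1,\dots,k\}$, let $f_I(v)$ be the least length of a walk that starts at $v$ and meets $A_i$ for every $i\in I$. Two facts are immediate:

1. The values of $f_I$ at adjacent vertices differ by at most $1$.
2. If $v\in A_i$, then $f_I(v)$ does not depend on whether $i\in I$.

Let $\mu_I$ be a median of $f_I$, that is, a value of $f_I$ such that at most $N/2$ vertices have a larger value and at most $N/2$ have a smaller one. Then $\mu_\varnothing=0$, and it suffices to bound $\mu_{[k]}$. Put $g_I=f_I-\mu_I$.

*Step 1: $f_I$ is close to its median.* For $j\ge1$, the set $U_j=\{v:g_I(v)\ge j\}$ has at most $N/2$ vertices. By fact 1, no vertex of $U_{j+1}$ has a neighbor outside $U_j$. Hence $|U_{j+1}|\le(1-\varepsilon)|U_j|$. The same argument applies to $-g_I$, so at most $N(1-\varepsilon)^{j-1}$ vertices have $|g_I(v)|\ge j$. As $g_I$ is integer-valued,
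$$\sum_v g_I(v)^2\le N\sum_{j\ge1}(2j-1)(1-\varepsilon)^{j-1}\le\frac{2N}{\varepsilon^2}.\tag{2}$$

*Step 2: the median grows slowly.* Let $I$ contain each index independently with probability $p$, and put
$$M(p)=\mathbb E[\mu_I]=\sum_{J\subseteq[k]}p^{|J|}(1-p)^{k-|J|}\mu_J.$$
For $0<p<1$, let $\xi_i=1/p$ if $i\in I$, and $\xi_i=-1/(1-p)$ otherwise. The $\xi_i$ are independent, with mean $0$ and variance $1/(p(1-p))$. Differentiating term by term gives
$$M'(p)=\sum_i\mathbb E[\xi_i\mu_I].\tag{3}$$

If $v\in A_i$, then $f_I(v)$ is independent of $\xi_i$ by fact 2. Thus $\mathbb E[\xi_if_I(v)]=0$, that is, $\mathbb E[\xi_i\mu_I]=-\mathbb E[\xi_ig_I(v)]$. Averaging over $v\in A_i$ and summing over $i$ gives
$$M'(p)=-\mathbb E\sum_v g_I(v)\,w(v),\qquad\text{where }\ w(v)=\sum_{i:\,v\in A_i}\frac{\xi_i}{|A_i|}.$$
Since the $\xi_i$ are independent with mean $0$,
$$\mathbb E\sum_v w(v)^2=\frac1{p(1-p)}\sum_i\frac1{|A_i|}.$$
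By the Cauchy–Schwarz inequality and (2),
$$M'(p)\le\frac1{\sqrt{p(1-p)}}\cdot\frac1\varepsilon\sqrt{2\sum_i\frac N{|A_i|}}.$$
The lemma follows, because $\mu_{[k]}=M(1)-M(0)$ and $\int_0^1dp/\sqrt{p(1-p)}=\pi$. ∎

**Proof of Theorem 2.** Put $s=2\sqrt n$ and $\varepsilon=hs/n$. If $h\le12$, then $1+\ln h<4$ and Theorem 1 applies. So let $h>12$. As before, we may assume $\varepsilon<1/2$.

Sections 2.1 and 2.2 used no lower bound on $s$ other than $s\ge1$. It therefore suffices to show that, when $N>2n/3$ and neither Cut nor Grow is available, Add is available.

Let $r=\lceil2/\varepsilon\rceil$ and $A_i=\{v\in H:d_i(v)\le r\}$. Inequality (1) used only that Grow is unavailable. Since $e^2-1>6$ and $h>12$, it gives $|A_i|\ge6N/h$.

Since Cut is unavailable, Lemma 3 applies to $G[H]$. It gives a walk that meets every $A_i$ and has length at most
$$\frac\pi\varepsilon\sqrt{\frac{2kh}6}\le\frac{\pi h}{\sqrt3\,\varepsilon}<\frac{2h}\varepsilon.$$
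For each $i$, join the walk to a neighbor of $C_i$ by a path in $G[H]$ with at most $r-1<2/\varepsilon$ further vertices. The result is a connected subset of $H$ that contains a neighbor of every $C_i$. Its size is at most
$$1+\frac{2h}\varepsilon+\frac{2(h-1)}\varepsilon\le\frac{4h}\varepsilon=\frac{4n}s=s.$$
So Add is available, and the process ends with a balanced separator of size at most $2hs=4h\sqrt n$. ∎
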